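\documentclass{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{tikz}
\usepackage[hidelinks]{hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\numberwithin{equation}{section}
\numberwithin{figure}{section}

\newcommand{\ZZ}{\mathbb{Z}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\RR}{\mathbb{R}}
\newcommand{\HH}{\mathbb{H}}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\PSL}{PSL}
\DeclareMathOperator{\Aff}{Aff}
\DeclareMathOperator{\im}{Im}

\begin{document}

\title{Computing Periodic Points with a Collar Lemma}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Chowdhury, Everett, Freedman and Lee proved that the periodic points of a non-square-tiled Veech surface can be computed.
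We give a short, elementary proof of their theorem.
We show that one side of each horizontal and vertical cylinder has a collar, of explicit width, with no periodic points.
It follows that all periodic points lie on an explicit finite grid.
\end{abstract}

\maketitle

\section{Introduction}

Let $(X,\omega)$ be a \emph{translation surface}, that is, a compact connected Riemann surface together with a nonzero holomorphic 1-form.
Write $\Aff^+(X,\omega)$ for its group of affine automorphisms that preserve orientation.
If the derivatives of these maps form a lattice in $\SL(2,\RR)$, then $(X,\omega)$ is a \emph{Veech surface}.
A point of $X$ is \emph{periodic} if its $\Aff^+(X,\omega)$-orbit is finite.

On a Veech surface that is not square-tiled, the set of periodic points is finite by a theorem of Gutkin--Hubert--Schmidt \cite{GHS}.
Other proofs come from M\"oller \cite{Moller}, Lanneau--Nguyen--Wright \cite{LNW} and Eskin--Filip--Wright \cite{EFW}, and Shinomiya \cite{Shinomiya} bounded the size of the set in terms of the topology of the surface and the signature of its Veech group.
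The set has been determined in several families, including genus two \cite{Moller}, the regular and double $n$-gons \cite{ASZ}, and Prym eigenforms in minimal strata \cite{Freedman}.

For a general surface, Chowdhury--Everett--Freedman--Lee \cite{CEFL} proved the following theorem.
The purpose of this paper is to give it a simpler proof.

\begin{theorem}\label{thm:algo}
The set of periodic points of a non-square-tiled Veech surface can be computed from the surface by an algorithm.
\end{theorem}

As in \cite{CEFL}, the proof does not assume finiteness, and so it recovers:

\begin{corollary}\label{cor:finite}
On a non-square-tiled Veech surface, the set of periodic points is finite.
\end{corollary}

Here is the idea.
After a linear change of coordinates, the surface has a horizontal multitwist $A$ and a vertical multitwist $B$, with derivatives
\[
DA=\begin{pmatrix}1&s\\0&1\end{pmatrix},\qquad
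DB=\begin{pmatrix}1&0\\t&1\end{pmatrix},\qquad s,t>0.
\]
The horizontal and vertical saddle connections cut it into rectangles, and the number $\lambda=st$ is irrational.
A periodic point very close to the left side of a vertical cylinder moves under $B$ in small steps, so it visits the corner of a rectangle.
There $A$ and $B$ both act linearly, and the rationality of the coordinates of periodic points would make $\lambda$ rational.
Hence the cylinder has a collar with no periodic points (Lemma~\ref{lem:collar}).
Finite $A$-orbits must step over this collar, so they are short.
This gives:

\begin{theorem}\label{thm:grid}
Let $[0,w]\times[0,h]$ be one of these rectangles on a non-square-tiled Veech surface.
If its point $(x,y)$ is periodic, then $x/w$ and $y/h$ are rational numbers with denominators less than $2\lambda^2$.
\end{theorem}

The algorithm writes down this finite grid and discards the points that can be moved off it.

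In \cite{CEFL}, a finite set of candidates is reached in several stages.
Triples of rationality constraints are reduced to line segments by linear algebra over a number field.
A hyperbolic element with suitable eigendirections is then constructed, and the segments are intersected with their images under a high power of it.
Theorem~\ref{thm:grid} replaces all of these stages.
We keep the last step of \cite{CEFL}, which discards the false candidates.
Our concern is the proof: we have not implemented the algorithm and make no claim about its speed.

The closest earlier argument for Theorem~\ref{thm:grid} is that of \cite{GHS}, which is also effective and could also supply a set of candidates.
From it we take the use of two transverse multitwists and the observation that a long twist orbit is closely spaced.
That argument carries long orbits from each cylinder to the next, with a loss at each step, until all the cylinders are shown to be commensurable.\footnote{This summary of \cite{GHS} is from memory. No proof below depends on it.}
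The collar removes this induction, and the resulting bound depends only on $\lambda$.
Comparing the coordinates of a point and of its image under a twist is the method of \cite{CEFL} and \cite[Section~3]{Freedman}, and the linear action near a fixed point is used in different ways in \cite{LNW} and \cite{ASZ}.
What we believe to be new is the Collar Lemma and the bound that follows from it.

Section~\ref{sec:background} fixes notation and proves two known rationality statements.
Section~\ref{sec:algo} proves the three results above.
Section~\ref{sec:aut} supplies a standard subroutine for finding automorphisms, and Section~\ref{sec:example} gives an example.
The only substantial results quoted in the proofs are Veech's theorem on periodic directions and Siegel's theorem on Dirichlet domains.

\section{Background}\label{sec:background}

See \cite{HS} for an introduction to the material in this section.

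\subsection{Flat geometry of Veech surfaces}\label{sec:flat}

We call a translation surface \emph{square-tiled} if some surface in its $\GL^+(2,\RR)$-orbit is made of finitely many congruent squares glued edge to edge by translations.
Throughout, $(X,\omega)$ is a Veech surface that is not square-tiled.
In particular its genus $g$ is at least $2$, and the set $\Sigma$ of zeros of $\omega$ is nonempty.
Applying an element of $\GL^+(2,\RR)$ changes neither the affine automorphisms, as maps, nor the periodic points.

As input to an algorithm, the surface is a finite list of polygons with side pairings.
The vertices have coordinates in a subfield of $\RR$ in which we can do exact arithmetic and comparisons, for instance a real number field as in \cite{CEFL}.

\begin{theorem}[Veech \cite{Veech}]\label{thm:veech}
In the direction of any saddle connection on a Veech surface, the complement of the saddle connections is a finite union of cylinders with commensurable moduli.
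\end{theorem}

Choose two non-parallel saddle connections, and apply a matrix that makes them horizontal and vertical.
From now on, ``cylinder'' means one of the resulting horizontal or vertical cylinders.
A cylinder $C$ has a circumference $c_C$ and a height $h_C$, the distance between its two boundary components.
By Theorem~\ref{thm:veech}, there are real numbers $s,t>0$ and positive integers $k_C$ with
\begin{equation}\label{eq:twist}
s\,h_H=k_Hc_H,\qquad t\,h_V=k_Vc_V
\end{equation}
for all horizontal cylinders $H$ and vertical cylinders $V$.
Put $\lambda=st$.

Give $H$ coordinates $(x,y)\in(\RR/c_H\ZZ)\times[0,h_H]$, and give $V$ coordinates $(x,y)\in[0,h_V]\times(\RR/c_V\ZZ)$.
By \eqref{eq:twist}, the maps
\[
A(x,y)=(x+sy,\,y)\ \text{ on each }H,\qquad B(x,y)=(x,\,y+tx)\ \text{ on each }V
\]
fix the cylinder boundaries pointwise.
They therefore define elements $A,B$ of $\Aff^+(X,\omega)$.

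The horizontal and vertical saddle connections cut $X$ into finitely many \emph{rectangles}, glued edge to edge.
Each is a component of an intersection $H\cap V$, and has width $w=h_V$ and height $h=h_H$.
We parametrize its closure by $[0,w]\times[0,h]$, and we place the origins of $H$ and $V$ at its lower left corner, so that all three coordinate systems agree on it.
Since $w\le c_H$ and $h\le c_V$, equation \eqref{eq:twist} gives
\begin{equation}\label{eq:shape}
w\le sh,\qquad h\le tw,\qquad\text{and hence}\qquad \lambda\ge1.
\end{equation}
The whole setup is symmetric under exchanging $x$ with $y$, $A$ with $B$, and $s$ with $t$.

\subsection{Two rationality lemmas}

The first lemma goes back to \cite{GHS}, and is known from \cite{Apisa} as the Rational Height Lemma.

\begin{lemma}\label{lem:rational}
If the point $(x,y)$ of a rectangle $[0,w]\times[0,h]$ is periodic, then $x/w$ and $y/h$ are rational.
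\end{lemma}

\begin{proof}
By symmetry it is enough to treat $y/h$, and we may assume $0<y<h$.
Let $H$ be the horizontal cylinder containing the rectangle.
By \eqref{eq:twist}, $A$ rotates the circle at height $y$ in $H$ through $k_Hy/h$ full turns.
A rotation with a finite orbit is a rotation through a rational number of turns.
\end{proof}

The second lemma is usually deduced from results on trace fields \cite{GJ,HL}.
We use instead the Perron--Frobenius argument from Thurston's construction \cite{Thurston}.

\begin{lemma}\label{lem:irrational}
The number $\lambda$ is irrational.
\end{lemma}

\begin{proof}
Suppose $\lambda\in\QQ$.
Rescale horizontally so that $s=1$ and $t=\lambda$.
The circumference of a cylinder is the sum of the heights of the cylinders crossing it, counted with multiplicity.
So \eqref{eq:twist} says that the vector of heights $(h_C)$ solves a linear system
\[
u_C=\sum_{C'}a_{CC'}\,u_{C'},
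\]
in which $a_{CC'}$ is a positive rational if $C'$ crosses $C$, and is zero otherwise.

Given any real solution, subtract from it the largest real multiple of $(h_C)$ that leaves all entries nonnegative.
The result is a nonnegative solution with a zero entry.
If it vanishes at $C$, then it vanishes at every cylinder crossing $C$.
As $X$ is connected, it vanishes everywhere.

Thus the solution space is a line, and it contains a nonzero rational vector because the system is rational.
All the $h_C$ are therefore integer multiples of a single length.
Cutting the rectangles into squares with that side length shows that the surface is square-tiled, a contradiction.
\end{proof}

\section{Algorithm for finding periodic points}\label{sec:algo}

We first find a collar with no periodic points (Section~\ref{sec:collar}) and deduce Theorem~\ref{thm:grid} (Section~\ref{sec:grid}).
We then remove the false candidates (Section~\ref{sec:prune}) and assemble the algorithm (Section~\ref{sec:proof}).

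\subsection{The Collar Lemma}\label{sec:collar}

\begin{lemma}[Collar Lemma]\label{lem:collar}
Let $V$ be a vertical cylinder and let $w=h_V$.
No point $(x,y)\in V$ with $0<x\le w/(2\lambda)$ is periodic.
The symmetric statement holds for horizontal cylinders.
\end{lemma}

\begin{proof}
Suppose that $p$ is such a point and is periodic.
Fix a rectangle $R=[0,w]\times[0,h]$ in $V$.
The map $B$ moves $p$ along its vertical circle in steps of length $tx$.
After replacing $p$ by some $B^m(p)$, we may therefore assume that $p=(x,y)$ with $0<y\le tx$.
By \eqref{eq:shape},
\[
x+sy\le(1+\lambda)x\le w,\qquad y+tx\le 2tx\le w/s\le h.
\]
So the three periodic points
\[
p=(x,y),\qquad A(p)=(x+sy,\,y),\qquad B(p)=(x,\,y+tx)
\]
all lie in $R$; see Figure~\ref{fig:collar}.
By Lemma~\ref{lem:rational}, both $x$ and $sy$ are rational multiples of $w$, and both $y$ and $tx$ are rational multiples of $h$.
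Since $x$ and $y$ are nonzero,
\[
\lambda=\frac{sy}{x}\cdot\frac{tx}{y}\in\QQ.
\]
This contradicts Lemma~\ref{lem:irrational}.
\end{proof}

\begin{figure}[ht]
\centering
\begin{tikzpicture}[scale=0.95]
\fill[black!12] (0,0) rectangle (1,3);
\draw (0,0) rectangle (5,3);
\fill (0.7,0.8) circle (1.5pt) node[below] {$p$};
\fill (1.9,0.8) circle (1.5pt) node[right] {$A(p)$};
\fill (0.7,1.9) circle (1.5pt) node[above] {$B(p)$};
\draw[->] (0.8,0.8) -- (1.8,0.8) node[midway,above] {$sy$};
\draw[->] (0.7,0.9) -- (0.7,1.8) node[midway,left] {$tx$};
\node[below] at (0,0) {$0$};
\node[below] at (1,0) {$w/(2\lambda)$};
\node[below] at (5,0) {$w$};
\node[left] at (0,3) {$h$};
\end{tikzpicture}
\caption{A point of the shaded collar, moved next to the corner of $R$, stays in $R$ under both twists.}
\label{fig:collar}
\end{figure}

\subsection{From the collar to a finite grid}\label{sec:grid}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
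By symmetry it is enough to treat $y/h$.
It is rational by Lemma~\ref{lem:rational}; let $q$ be its denominator in lowest terms.
If $y\in\{0,h\}$, then $q=1<2\lambda^2$.

Otherwise, let $H$ be the horizontal cylinder containing the rectangle.
The map $A$ rotates the circle at height $y$ through $k_Hy/h$ turns, so the $A$-orbit of our point consists of at least $q/k_H$ equally spaced points on this circle.
By \eqref{eq:twist} and \eqref{eq:shape}, their spacing is at most
\[
\frac{k_Hc_H}{q}=\frac{sh}{q}\le\frac{\lambda w}{q}.
\]
These points are all periodic, so by Lemma~\ref{lem:collar} they miss the half-open arc $(0,w/(2\lambda)]$ of the circle.
The spacing therefore exceeds $w/(2\lambda)$, which gives $q<2\lambda^2$.
\end{proof}

\subsection{Discarding false candidates}\label{sec:prune}

The next lemma is a version of the last step of \cite{CEFL}.
We state it for a subgroup of finite index, because generators of such a subgroup are easy to find.

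\begin{lemma}\label{lem:prune}
Let $F\subset X$ be a finite set containing every periodic point, and let $S$ be a finite set generating a finite-index subgroup of $\Aff^+(X,\omega)$.
As long as there are $p\in F$ and $f\in S$ with $f(p)\notin F$, delete $p$ from $F$.
The set that remains is the set of periodic points.
\end{lemma}

\begin{proof}
Each $f\in S$ sends periodic points to periodic points, so no periodic point is ever deleted.
Each $f\in S$ maps the remaining finite set injectively into itself, and so permutes it.
The remaining points thus have finite orbits under a finite-index subgroup, and hence under $\Aff^+(X,\omega)$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:algo} and Corollary~\ref{cor:finite}}\label{sec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:algo}]
The algorithm is as follows.
\begin{enumerate}
\item Find two non-parallel saddle connections by unfolding the polygons, and make them horizontal and vertical.
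Follow every horizontal and vertical ray from $\Sigma$ until it returns to $\Sigma$, as it must by Theorem~\ref{thm:veech}.
This produces the cylinders and the rectangles.
Find $s$ and $t$ satisfying \eqref{eq:twist} by trying the successive integer multiples of one ratio $c_C/h_C$ in each direction.

\item Let $F$ be the set of points $(\alpha w,\beta h)$, where $[0,w]\times[0,h]$ runs over the rectangles, and $\alpha,\beta\in[0,1]$ run over the rationals with denominators less than $2(st)^2$.
This set is finite, and by Theorem~\ref{thm:grid} it contains every periodic point.

\item Find a finite set $S$ generating a finite-index subgroup of $\Aff^+(X,\omega)$, using Proposition~\ref{prop:generators} below.
Apply Lemma~\ref{lem:prune} to $F$ and $S$, and output the remaining points in the original coordinates.\qedhere
\end{enumerate}
\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:finite}]
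The periodic points lie in the finite set $F$ of step~(2).
\end{proof}

\section{Finding affine automorphisms}\label{sec:aut}

Algorithms that compute generators of a lattice Veech group are known \cite{Bowman,Mukamel,ESS}, and \cite{CEFL} uses the first of these.
We need less, and include a proof to keep the paper self-contained.
It follows the usual plan, described in \cite{ESS}, of listing elements and building a Dirichlet domain from them.

\begin{proposition}\label{prop:generators}
One can compute a finite set $S$ that generates a finite-index subgroup of $\Aff^+(X,\omega)$, with each element of $S$ given as an explicit piecewise affine map of the polygons.
\end{proposition}

The group $\Aff^+(X,\omega)$ acts on the hyperbolic plane $(\HH,d)$ through its derivatives.
Its image $\Gamma\subset\PSL(2,\RR)$ is a lattice.
The kernel is finite, since it consists of holomorphic automorphisms of $X$.
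For $z_0\in\HH$ and $S\subset\Aff^+(X,\omega)$, put
\[
P(z_0,S)=\{z\in\HH: d(z,z_0)\le d(z,fz_0)\text{ for all }f\in S\}.
\]
We use Siegel's theorem in the following form \cite[Theorems 3.2.2 and 4.1.1]{Katok}: if no nontrivial element of the lattice $\Gamma$ fixes $z_0$, then the Dirichlet domain of $\Gamma$ centered at $z_0$ has finite area and finitely many sides.
In particular, $P(z_0,S)$ then has finite area for some finite $S$.

\begin{proof}[Proof of Proposition~\ref{prop:generators}]
We first list the elements of $\Aff^+(X,\omega)$.
Unfolding the polygons lists the saddle connections.
It therefore also lists the triangulations by saddle connections, which are the sets of $6g-6+3|\Sigma|$ saddle connections with disjoint interiors.
Fix one triangulation $\tau$.
For each triangulation $\tau'$, each of the finitely many orientation-preserving combinatorial isomorphisms $\tau\to\tau'$ extends to a homeomorphism that is affine on every triangle.
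Keep those homeomorphisms whose linear part is the same on all triangles.
They belong to $\Aff^+(X,\omega)$, and every element $f$ of this group appears, with $\tau'=f(\tau)$.

Now run through all pairs $(z_0,S)$, with $z_0\in\HH\cap\QQ(i)$ and $S$ a finite set of listed elements, and stop when $P(z_0,S)$ has finite area.
This condition can be tested.
Indeed, $P(z_0,S)$ is the intersection of the finitely many sets
\[
\im(fz_0)\,|z-z_0|^2\le\im(z_0)\,|z-fz_0|^2,\qquad f\in S,
\]
each a half-plane or all of $\HH$.
Such an intersection has finite area exactly when it borders no interval of $\partial\HH$, that is, when these quadratic inequalities have only finitely many common solutions $z\in\RR$.
The search stops by Siegel's theorem, because the points of $\HH$ with nontrivial stabilizer in $\Gamma$ form a discrete set, which cannot contain $\HH\cap\QQ(i)$.

Finally, let $(z_0,S)$ be the pair found, and let $\Gamma_0\subset\Gamma$ be the image of $\langle S\rangle$.
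Every $\Gamma_0$-orbit in $\HH$ has a point $z$ nearest to $z_0$.
This point satisfies $d(z,z_0)\le d(f^{-1}z,z_0)=d(z,fz_0)$ for all $f\in S$, so it lies in $P(z_0,S)$.
Hence $\Gamma_0\backslash\HH$ has finite area, and $\Gamma_0$ has finite index in $\Gamma$.
Since the kernel of the action is finite, $\langle S\rangle$ has finite index in $\Aff^+(X,\omega)$.
\end{proof}

\section{Example}\label{sec:example}

The proofs of Lemma~\ref{lem:collar} and Theorem~\ref{thm:grid} apply to every point with finite orbit under $\langle A,B\rangle$.
The following surfaces show that for such points the collar has nearly the best possible width, and that step~(3) of the algorithm is needed.

Let $b\ge5$ be an integer that is not a square.
Glue opposite sides of the L-shaped polygon
\[
\bigl([0,b]\times[0,1]\bigr)\cup\bigl([0,\sqrt b]\times[1,1+\sqrt b]\bigr).
\]
The result is a non-square-tiled Veech surface of genus two \cite{Calta,McMullen}.
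The pairs $(c_C,h_C)$ are $(b,1)$ and $(\sqrt b,\sqrt b)$ for the horizontal cylinders, and $(1+\sqrt b,\sqrt b)$ and $(1,b-\sqrt b)$ for the vertical ones.
We can take
\[
s=b,\qquad t=1+1/\sqrt b,\qquad \lambda=b+\sqrt b.
\]
The last cylinder $V$ then has $k_V=b-1$.

Let $p$ be the point on the bottom edge of the polygon at distance $h_V/(b-1)$ from the left side of $V$.
It lies on a horizontal saddle connection, so $A$ fixes it.
The twist $B$ rotates its vertical circle through one full turn, so $B$ fixes it too.
Its distance from the left side of $V$ is $2\lambda/(b-1)$ times the width of the collar, and this ratio tends to $2$ as $b\to\infty$.

The point $p$ belongs to the grid $F$, but it is not periodic.
Indeed, the periodic points of this surface are its Weierstrass points \cite[Theorem~5.1]{Moller}, and the only one interior to this saddle connection is the midpoint.
So $p$ is discarded in step~(3).

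\begin{thebibliography}{99}

\bibitem{Apisa}
P.~Apisa, \emph{$\mathrm{GL}_2\mathbb{R}$-invariant measures in marked strata: generic marked points, Earle--Kra for strata, and illumination}, Geom. Topol. \textbf{24} (2020), 373--408.

\bibitem{ASZ}
P.~Apisa, R.~M. Saavedra and C.~Zhang, \emph{Periodic points on the regular and double $n$-gon surfaces}, arXiv:2011.02668.

\bibitem{Bowman}
J.~P. Bowman, \emph{Teichm\"uller geodesics, Delaunay triangulations, and Veech groups}, Ramanujan Math. Soc. Lect. Notes Ser. \textbf{10}, 113--129.

\bibitem{Calta}
K.~Calta, \emph{Veech surfaces and complete periodicity in genus two}, J. Amer. Math. Soc. \textbf{17} (2004), 871--908.

\bibitem{CEFL}
Z.~Chowdhury, S.~Everett, S.~Freedman and D.~Lee, \emph{Computing periodic points on Veech surfaces}, Geom. Dedicata (2023), doi:10.1007/s10711-023-00804-z; arXiv:2112.02698.

\bibitem{ESS}
B.~Edwards, S.~Sanderson and T.~A. Schmidt, \emph{Canonical translation surfaces for computing Veech groups}, arXiv:2012.12444.

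\bibitem{EFW}
A.~Eskin, S.~Filip and A.~Wright, \emph{The algebraic hull of the Kontsevich--Zorich cocycle}, Ann. of Math. \textbf{188} (2018), 281--313.

\bibitem{Freedman}
S.~Freedman, \emph{Periodic points of Prym eigenforms}, arXiv:2210.13503.

\bibitem{GHS}
E.~Gutkin, P.~Hubert and T.~A. Schmidt, \emph{Affine diffeomorphisms of translation surfaces: periodic points, Fuchsian groups, and arithmeticity}, Ann. Sci. \'Ecole Norm. Sup. (4) \textbf{36} (2003), 847--866.

\bibitem{GJ}
E.~Gutkin and C.~Judge, \emph{Affine mappings of translation surfaces: geometry and arithmetic}, Duke Math. J. \textbf{103} (2000), 191--213.

\bibitem{HL}
P.~Hubert and E.~Lanneau, \emph{Veech groups without parabolic elements}, Duke Math. J. \textbf{133} (2006), 335--346.

\bibitem{HS}
P.~Hubert and T.~A. Schmidt, \emph{An introduction to Veech surfaces}, Handbook of Dynamical Systems, vol.~1B, Elsevier, 2006, 501--526.

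\bibitem{Katok}
S.~Katok, \emph{Fuchsian groups}, University of Chicago Press, 1992.

\bibitem{LNW}
E.~Lanneau, D.-M. Nguyen and A.~Wright, \emph{Finiteness of Teichm\"uller curves in non-arithmetic rank 1 orbit closures}, Amer. J. Math. \textbf{139} (2017), 1449--1463.

\bibitem{McMullen}
C.~T. McMullen, \emph{Billiards and Teichm\"uller curves on Hilbert modular surfaces}, J. Amer. Math. Soc. \textbf{16} (2003), 857--885.

\bibitem{Moller}
M.~M\"oller, \emph{Periodic points on Veech surfaces and the Mordell--Weil group over a Teichm\"uller curve}, Invent. Math. \textbf{165} (2006), 633--649.

\bibitem{Mukamel}
R.~E. Mukamel, \emph{Fundamental domains and generators for lattice Veech groups}, Comment. Math. Helv. \textbf{92} (2017), 57--83.

\bibitem{Shinomiya}
Y.~Shinomiya, \emph{Veech surfaces and their periodic points}, Conform. Geom. Dyn. \textbf{20} (2016), 176--196.

\bibitem{Thurston}
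W.~P. Thurston, \emph{On the geometry and dynamics of diffeomorphisms of surfaces}, Bull. Amer. Math. Soc. \textbf{19} (1988), 417--431.

\bibitem{Veech}
W.~A. Veech, \emph{Teichm\"uller curves in moduli space, Eisenstein series and an application to triangular billiards}, Invent. Math. \textbf{97} (1989), 553--583.

\end{thebibliography}

\end{document}
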